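# Exact threshold and essential singularity in the cluster synchronization of tent maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two identical layers of coupled tent maps in the regime where each layer synchronizes but the two layers remain different. We find the whole Lyapunov spectrum of this state for layers of any size. For the four-dimensional model of Lipowski and Droz, over a range of slopes $a$ containing both values that they simulated, we prove that a positive volume of initial conditions synchronizes if and only if the coupling $q$ exceeds $q_c=0.9-\sqrt{0.01+a^{-2}}$. Just above $q_c$, almost every synchronizing orbit must enter a nowhere dense set whose volume vanishes like $\exp[-\Theta((q-q_c)^{-1/2})]$, faster than any power of $q-q_c$.

## I. Introduction

Complete synchronization of identical chaotic systems is governed by transversal Lyapunov exponents, which can be computed from a single unit [1,2]. For pairs of piecewise linear maps the nonlinear problem is also well understood [3], and sharp thresholds have been proved [4–6]. Extensions to three maps and to global coupling are announced in [6].

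Cluster synchronization is harder. Its variational equations are known [7,8], but the synchronized motion is itself a coupled chaotic system, and the Jacobians generally do not commute. The exponents are therefore usually found numerically.

Lipowski and Droz [9] met this difficulty for four tent maps that synchronize in pairs. They noticed that the dynamics repeatedly swaps an expanding and a contracting transversal direction. From this they argued that the threshold is $q_c=0.9-\sqrt{0.01+a^{-2}}$. Their argument presupposes that both directions are visited equally often, and they did not obtain the Lyapunov exponents. Their simulations agreed with $q_c$ for $a=3/2$. For $a=1.35$ they saw synchronization only for $q\gtrsim0.154$, although $q_c=0.1525\ldots$.

Here we prove the equal-frequency property and deduce the exact spectrum for two layers of arbitrary size (Theorem 1). For four maps we then treat the nonlinear dynamics, in which a fold can shrink the synchronization error by an arbitrary factor. Apart from a countable set of couplings, which is empty for both slopes of [9], the mean error is positive for almost every orbit below $q_c$ (Theorem 2). Our main result (Theorem 3) settles the critical point and gives the law by which the basin opens above it.

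To our knowledge this law is new. The usual theory of riddled basins [10,11] gives power laws at the loss of transversal stability. An essential singularity appears in [12], but it concerns the escaping orbits at the onset of riddling, which is a different bifurcation.

We adapt several standard tools: cell counting for piecewise affine maps [13], regeneration in the manner of Young towers [14], and martingale approximation [15]. The balance behind the exponent $1/2$ is familiar from small deviations of random walks [16].

## II. Two-dimensional maps

Let $f(x)=1-|ax-1|$ with $1<a\le2$. The motion of two synchronized clusters is given by
$$x_{n+1}=f(sx_n+\kappa z_n),\qquad z_{n+1}=f(\kappa x_n+sz_n).$$
Put $\alpha=as$, $\beta=a\kappa$, $A=\alpha+\beta$ and $B=\alpha-\beta$. Throughout the paper we assume
$$1<B<A\le2. \tag{1}$$
Then the unit square is invariant and its diagonal is unstable. In the variable $m=(L(x,z)^T-\mathbf 1)/(A-1)$ the map becomes
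$$G(m)=\mathbf 1-L|m|,\qquad L=\begin{pmatrix}\alpha&\beta\\ \beta&\alpha\end{pmatrix},$$
with $|m|$ taken componentwise. It acts on a parallelogram $Q\subset[-1/(A-1),1]^2$.

Write $m_n=G^nm$, and let $d(m)$ be the distance from $m$ to the coordinate axes. For a set $K$, $|K|$ is its area or volume. The letters $b$ and $c$ denote positive constants that may change from line to line. Define
$$\epsilon_n=\prod_{k<n}\operatorname{sgn}\big(m_k^{(1)}m_k^{(2)}\big),\qquad S_n=\epsilon_1+\dots+\epsilon_n .$$
We will show that $S_n$ behaves like an unbiased random walk.

**Absence of bias.** We have $\det DG^n=(AB)^n\epsilon_n$. The map $G^n=(\phi,\psi)$ is continuous, piecewise affine, uniformly bounded and $A^n$-Lipschitz. For every convex polygon $K\subset Q$, Stokes' formula therefore gives
$$\Big|\int_K\epsilon_n\Big|=(AB)^{-n}\Big|\oint_{\partial K}\phi\,d\psi\Big|\le bB^{-n}. \tag{2}$$
To pass from averages to individual orbits we must control how the folds cut $Q$.

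**Counting cells.** A *$k$-cell* is the set on which the coordinates of $m_0,\dots,m_{k-1}$ have prescribed signs, with zero allowed as either sign. Cells are compact and convex, and $G^k$ is affine on each. We count them by their sign sequences. A cell is *proper* if it has interior.

For the family of proper $k$-cells, define:

- $\mathcal M_k$, the largest number of cells containing one point;
- $\mathcal N_k$, the largest number of cells meeting one line;
- $\Lambda_k$, the supremum over lines of the total length of the sets $G^k(\text{line}\cap\text{cell})$.

For fixed $j$ there is $\rho>0$ such that a set of diameter at most $\rho$ meets at most $\mathcal M_j$ of the $j$-cells. Cutting the image segments into such sets gives $\mathcal N_{k+j}\le\mathcal M_j(\mathcal N_k+\Lambda_k/\rho)$. Hence
$$\Gamma:=\limsup_k\mathcal N_k^{1/k}\le\max\Big(\inf_j\mathcal M_j^{1/j},\ \limsup_k\Lambda_k^{1/k}\Big). \tag{3}$$

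All but finitely many points lie in at most two proper $k$-cells, so $\Lambda_k\le bA^k$. The proper cells at a point form sectors of total angle at most $2\pi$, and one step multiplies angles by at most $A/B$. If $\vartheta$ is the smallest angle of a proper $j$-cell, it follows that
$$\mathcal M_{k+j}\le2\mathcal M_k+2\pi(A/B)^k/\vartheta .$$
Since $j$ is arbitrary, $\limsup\mathcal M_k^{1/k}\le A/B$. Thus $\Gamma\le A<AB$.

Convex subsets of $Q$ with areas tending to zero accumulate only on segments and points. As cells are closed, we obtain:

(T) For fixed $k$, a convex set of sufficiently small area meets at most $\mathcal N_k$ of the $k$-cells.

**Regeneration.** Fix $k$ with $\mathcal N_k<(AB)^k/8$, and let $\rho$ be an area threshold for (T). Put $b_0=4^{k+1}/\rho$ and $\rho'=1/(4^{k+1}b_0)$. Choose a square grid so fine that every convex subset of $Q$ of area at least $\rho'$ contains a $3\times3$ block of grid squares. The central squares of the blocks contained in $Q$ are called *reference squares*.

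Start with a point distributed uniformly on a convex polygon $K\subset Q$, and repeat the following round.

1. Cut the current polygon along the $k$-cells and apply $G^k$.
2. In each image of area at least $\rho'$, select a block. Stop if the point lies in its central square.
3. Cut the rest of each such image into at most four convex polygons.

Given its history, the point is always uniform on its current polygon. Let $\pi_i$ be the probability of not having stopped after $i$ rounds. Let $\chi_i$ be the expectation of the reciprocal area of the current polygon, counted as zero after stopping.

A successor $K''$ of a polygon $K'$ has probability $|K''|/((AB)^k|K'|)$. There are at most $4\mathcal N_k$ successors if $|K'|<\rho$, and at most $4^{k+1}$ in any case. Images of area below $\rho'$ have total probability at most $4^k\rho'/|K'|$. In every other image the point stops with probability at least some $c_0>0$. Therefore
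$$\chi_{i+1}\le\tfrac12\chi_i+b_0\pi_i,\qquad \pi_{i+1}\le(1-c_0)\pi_i+\frac{c_0}{4b_0}\chi_i .$$
So $\pi_i+3c_0\chi_i/(4b_0)$ decays geometrically. The number $\tau$ of iterations before stopping thus satisfies
$$|\{m\in K:\tau>n\}|\le be^{-cn}, \tag{4}$$
uniformly in $K$.

Now let $m$ be uniform on $\Delta_0$, which is either $Q$ or a reference square, and restart the procedure after each stop. This gives times $0=T_0<T_1<\cdots$ and histories $\mathcal F_i$. Given $\mathcal F_i$, the signs $\epsilon_n$ with $n\le T_i$ are known, and $m_{T_i}$ is uniform on $\Delta_i$, a reference square for $i\ge1$.

By (2), the numbers $h(\Delta_i)=|\Delta_i|^{-1}\sum_{n\ge1}\int_{\Delta_i}\epsilon_n$ and their partial sums are bounded by a constant $h_0$. By dominated convergence,
$$Y_i=\lim_{n\to\infty}\mathbb E[S_n\mid\mathcal F_i]=S_{T_i}+\epsilon_{T_i}h(\Delta_i)$$
is a martingale.

For $T_i\le n<T_{i+1}$, the block around $\Delta_{i+1}$ pulls back to a neighborhood of $m_n$ lying in one quadrant. Hence $d(m_n)\ge cA^{-(T_{i+1}-T_i)}$. With $U_i=b(T_{i+1}-T_i)$ and $b$ large, we conclude that
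$$|Y_{i+1}-Y_i|\le U_i,\qquad |S_n-Y_i|+|\ln d(m_n)|\le U_i\quad(T_i\le n<T_{i+1}), \tag{5}$$
$$\mathbb P(U_i\ge t\mid\mathcal F_i)\le be^{-ct}. \tag{6}$$

The martingale law of large numbers gives $Y_i=o(i)$, and the Borel–Cantelli lemma gives $U_i=o(i)$. Since $T_i\ge i$, for almost every $m\in Q$,
$$S_n=o(n),\qquad \ln d(m_n)=o(n). \tag{7}$$

## III. $2N$-dimensional maps

Consider two layers of $N$ maps each,
$$v_{n+1}=f(Mv_n),\qquad M=\begin{pmatrix}W&\kappa I\\ \kappa I&W\end{pmatrix},\qquad v_n\in[0,1]^{2N}. \tag{8}$$
Here $W$ is any nonnegative matrix with all row sums equal to $s$. We assume (1), and that $M$ is invertible. A state is *synchronized* if it is constant on each layer. An orbit *synchronizes* if its distance from the plane of these states tends to zero.

**Theorem 1.** *For almost every synchronized state, the Lyapunov exponents of (8) are*
$$\tfrac12\ln\big|a^2(\mu^2-\kappa^2)\big|,$$
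*each taken twice, where $\mu$ runs over the eigenvalues of $W$. If the $N-1$ eigenvalues left after removing $s$ lie in the Cassini region $|\mu^2-\kappa^2|<a^{-2}$, then a positive volume of initial conditions synchronizes.*

*Proof.* In the variable $X=(aMv-\mathbf 1)/(A-1)$ the map is $F(X)=\mathbf 1-aM|X|$, acting on a parallelotope $\Omega$. Its restriction to synchronized states is $G$.

Let $\xi^+$ and $\xi^-$ be the sum and the difference of the two layers of a tangent vector. Up to sign, the Jacobian first swaps $\xi^+$ and $\xi^-$ if $m^{(1)}m^{(2)}<0$, and then multiplies them by $P_\pm=a(W\pm\kappa I)$. This is the swap found in [9].

The matrices $P_\pm$ commute. After $n$ steps the two components are therefore, up to sign and order,
$$P_+^{(n\pm S_n)/2}\,P_-^{(n\mp S_n)/2}\,\xi^\pm. \tag{9}$$
By (7), these matrices differ from $(P_+P_-)^{\lfloor n/2\rfloor}$ by factors whose norms and inverse norms are $e^{o(n)}$. This gives the spectrum.

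For the second claim we argue as in [10]. Since $a^2(s^2-\kappa^2)=AB>1$, the eigenvalue $s$ is simple. So $\mathbb R\mathbf 1$ has a $W$-invariant complement. Write layer $i$ as $m^{(i)}\mathbf 1+\delta^{(i)}$, with $\delta^{(i)}$ in this complement.

As long as $\|\delta\|_\infty<d(m)$, the point $m$ follows $G$ exactly and $\delta$ follows (9) exactly. For almost every $m$ the matrices (9) decay exponentially on the complement, while $d(m_n)=e^{o(n)}$. Every sufficiently small $\delta$ thus satisfies the inequality forever and tends to zero. Fubini's theorem completes the proof. ∎

## IV. Four-dimensional maps

The model of [9] is (8) with $v=(x,y,z,u)$, $\kappa=0.1$ and
$$W=\begin{pmatrix}0.9&q\\ q&0.9\end{pmatrix},\qquad 0\le q<0.8 .$$
The eigenvalues of $aM$ are
$$A=a(1+q),\quad B=a(0.8+q),\quad C=a(1-q),\quad D=a(0.8-q).$$
Put $J=ABCD$, $\lambda=\frac12\ln CD$ and $g=\frac12\ln(C/D)$. By Theorem 1 both transversal exponents equal $\lambda$, which decreases through zero at $q_c$. The synchronization error is $e_n=|x_n-y_n|+|z_n-u_n|$.

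Write layer $i$ of $X$ as $(m^{(i)}+\delta^{(i)},\,m^{(i)}-\delta^{(i)})$. Call a state *paired* if $|\delta^{(i)}|\le|m^{(i)}|$ for both $i$, which means that partners use the same branch of $f$. The *locked set* $\mathcal L$ consists of the states that stay paired forever. Let $V(q)$ be its volume.

Put $\delta^\pm=\delta^{(1)}\pm\delta^{(2)}$ and $\|\delta\|=\max|\delta^\pm|$, so that $\|\delta_n\|$ is comparable to $e_n$. Up to and including the first unpaired time, (9) gives
$$\|\delta_n\|=\max_\pm|\delta_0^\pm|\,e^{\lambda n\pm gS_n}. \tag{10}$$
In particular, for $q>q_c$ almost every point of $\mathcal L$ synchronizes.

Some of our results need a counting condition on $(a,q)$, called *regularity* and defined below. Let $\mathcal I=[1.35,1.38]\cup[1.45,1.58]$. We will show:

- **(R1)** If $a\in\mathcal I$, every $q\in[0,q_c]$ is regular.
- **(R2)** On each line $a=\text{const}$, and on the curve $q=q_c(a)$, all but countably many points with $q\le q_c$ are regular.

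**Theorem 2.** *If $q<q_c$ and $(a,q)$ is regular, there is $w_0>0$ such that $\liminf_n\frac1n\sum_{k<n}e_k\ge w_0$ for almost every initial condition.*

**Theorem 3.** *Let $1.35\le a\le1.58$, and let $q\ge q_c$ be sufficiently close to $q_c$.*

*(i) The set $\mathcal L$ is closed and nowhere dense, and $V(q_c)=0$. There are $c_1,c_2>0$, depending only on $a$, such that for $q>q_c$*
$$\exp\Big(-\frac{c_1}{\sqrt{q-q_c}}\Big)\le V(q)\le\exp\Big(-\frac{c_2}{\sqrt{q-q_c}}\Big).$$

*(ii) If $(a,q_c)$ is regular, there is $r_0>0$, independent of $q$, such that almost every orbit either enters $\mathcal L$ or has $\limsup e_n\ge r_0$.*

Preimages of null sets are null, so the three theorems and (R1) give the following.

**Corollary.** *For $a\in\mathcal I$, and in particular for $a=3/2$ and $a=1.35$, a positive volume of initial conditions synchronizes if and only if $q>q_c$.*

### Regular parameters

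Define cells of $F$ in $\Omega$ by the signs of all four coordinates. The proof of (3) applies unchanged to two more families: all cells of $G$, and the intersections of the cells of $F$ with $Q$. Denote the resulting rates by $\Gamma_G$ and $\Gamma_F$. We call $(a,q)$ *regular* if $\Gamma_F<J$.

For cells of $F$, (T) holds for convex sets that lie close to $Q$ and whose projection on $Q$ has small area. In both new families the cells depend upper semicontinuously on $q$. Hence (T) persists, with the same bound and thresholds, for nearby $q$.

A *hit* is the vanishing of a coordinate of some $m_n$. A point with $H$ hits in $k$ steps lies in $\nu^H$ cells, where $\nu=2$ for $G$ and $\nu=4$ for $F$.

*Spacing of hits.* Let $m=(0,\pm t)$ with $t\ge0$. Then $\beta t\le\beta/(A-1)<1/2$, and $Gm=(1-\beta t,1-\alpha t)$. Moreover,
$$G^2m=\begin{cases}\big(1-A+2\alpha\beta t,\ 1-A+(\alpha^2+\beta^2)t\big),&\alpha t\le1,\\[2pt] \big(1-B,\ 1+B-ABt\big),&\alpha t\ge1.\end{cases} \tag{11}$$
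The first coordinate is positive after one step and at most $1-B<0$ after two. So hits of the same coordinate are at least $p=3$ steps apart.

If $1.35\le a\le1.38$ and $q\le q_c$, then $q<0.17$ and we can take $p=4$. Indeed, a hit at the third step requires $\alpha|m_2^{(1)}|+\beta|m_2^{(2)}|=1$. In the first case of (11) this sum is at most $A(A-1)<1$. In the second it is at most $\alpha(B-1)+\beta/(A-1)<0.51+0.4$.

It follows that $\mathcal M_k\le\nu^{2k/p+2}$.

*Lengths.* Apart from finitely many points of a line, a hit before time $k$ occurs only when a whole subsegment is mapped into an axis. Its tangent vector then has $|\xi^+|=|\xi^-|$.

Suppose the next such time comes $j$ steps later. The two components have been multiplied by $A^iB^{j-i}$ and $A^{j-i}B^i$ for some $i$, and these factors must be equal. So $j$ is even and the stretching is $(AB)^{j/2}$. Neither line in (11) is an axis, so $j\ge4$.

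Each such time contributes a factor $\nu\le4$ to the number of cells. Therefore $\Lambda_k\le b\max(A,\sqrt{2AB})^k$, and (3) yields
$$\Gamma_G\le\max\big(A,\,2^{2/3},\,\sqrt{2AB}\big),\qquad \Gamma_F\le\max\big(A,\,4^{2/p},\,\sqrt{2AB}\big). \tag{12}$$

*Proof of (R1).* At $q_c$ we have $J=AB=J_c$, where
$$J_c=\big(1.9a-\sqrt{1+a^2/100}\big)\big(1.7a-\sqrt{1+a^2/100}\big).$$
This increases with $a$. It equals $2.0008\ldots>2$ at $a=1.35$ and $2.537\ldots>4^{2/3}$ at $a=1.45$. For $q\le q_c$ we have
$$AB\le J_c\le J=a^4(1-q^2)(0.64-q^2).$$
Thus (12) gives $\Gamma_F<J$ for $a\in\mathcal I$. ∎

We also record that, for all $1.35\le a\le1.58$,
$$AB>2\quad\text{and}\quad\Gamma_G<AB\qquad\text{at }q=q_c. \tag{13}$$

*Proof of (R2).* Each finite sign sequence $\omega$ defines an expanding affine branch of an iterate of $G$ on $\mathbb R^2$. The branch has a unique fixed point, which is analytic in the parameters for $B>1$. Its formal orbit satisfies
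$$\operatorname{diag}(\omega_n)\bar m_n=L^{-1}(\mathbf 1-\bar m_{n+1}).$$
Continue the line or curve of parameters to infinity. Then $B\to\infty$ with $A/B$ bounded, and the right side is $A^{-1}\mathbf 1+O(B^{-2})$. So no coordinate vanishes identically. Outside a countable set of parameters, no branch has its fixed point on an axis.

For such parameters the number of hits in $k$ steps is $o(k)$, uniformly in $m$. Suppose not. Then a limit of empirical measures is an invariant probability that charges an axis, and almost every point of that axis returns to it. No branch preserves the axis, since an invariant line contains the fixed point. So each branch returns at most one point of the axis. The measure therefore has an atom on the axis. An atom is periodic, which is a contradiction.

Now (3) gives $\Gamma_F\le A<AB\le J$. ∎

### Below the threshold

*Proof of Theorem 2.* Fix $j$ with $\mathcal N_j<J^j$ for the cells of $F$. Let $\mathcal W_k$ be the number of $k$-cells of $F$ that meet $Q$. The convex sets $G^k(\text{cell}\cap Q)$ have total area $(AB)^k|Q|$, so (T) applies to all but $b(AB)^k$ of them. Hence
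$$\mathcal W_{k+j}\le\mathcal N_j\mathcal W_k+b(AB)^k .$$
For $q<q_c$ we have $AB<J$, so we can fix $k$ with $\mathcal W_k<J^k$.

Divide time into intervals of length $k$. Call an interval *distant* if its cell misses $Q$. By compactness, the error at the start of a distant interval is at least some $c>0$.

A $kn$-cell has volume at most $|\Omega|J^{-kn}$. The points with at most $\eta n$ distant intervals among the first $n$ therefore occupy a volume at most
$$|\Omega|J^{-kn}\sum_{i\le\eta n}\binom ni16^{ki}\,\mathcal W_k^{\,n-i}.$$
For small $\eta>0$ this decays exponentially in $n$. The Borel–Cantelli lemma proves the theorem with $w_0=c\eta/k$. ∎

### Fluctuations near the threshold

From now on $1.35\le a\le1.58$, and $q\ge q_c$ is close to $q_c$. Then $\lambda\le0$ and $c<g<1$. By (13) and the persistence of (T), the grid and all constants of Sec. II can be chosen independently of $q$. We next arrange that
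$$\mathbb E[(Y_{i+1}-Y_i)^2\mid\mathcal F_i]\ge c>0. \tag{14}$$

Let $q=q_c$, and let $\Delta$ be a reference square. Call $n$ a *cutting time* if an axis meets the interior of $G^n(\Delta\cap\text{cell})$ for some $n$-cell. Cutting times of both parities exist. Otherwise $\Delta$ would have at most $4^j$ pieces after $2j$ steps. This would give $(AB)^{2j}|\Delta|\le4^j|Q|$ for all $j$, contradicting (13).

At a cutting time $n$, take a small square inside the image that is symmetric about the axis. Let $\Pi\subset\Delta$ be its preimage in that cell. Reflection in the axis leaves $G$ unchanged and reverses every $\epsilon_j$ with $j\ge1$. So for $n'\ge n$, the mean of $S_{n'}$ on $\Pi$ equals the constant $S_n|_\Pi$, an integer with the parity of $n$.

The two parities give parallelograms $\Pi$ and $\Pi'$ on which these means differ by at least $1$. They persist for nearby $q$, with areas bounded below.

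Modify each restart by first cutting $\Delta$ along the eight lines bounding $\Pi$ and $\Pi'$. For $\Delta_0=Q$, use those of any reference square. By (4), the bounds (5) and (6) remain valid. The parallelograms are now events of the next history, and the means of $Y_{i+1}$ on them differ by at least $1$. This proves (14).

*Confinement is unlikely.* Suppose $|Y_i|\le R$, where $R\ge2$. Let $\zeta$ be the number of further steps until $|Y|>R$. Optional stopping, (6) and (14) give
$$c\,\mathbb E[\min(\zeta,n)\mid\mathcal F_i]\le2R^2+b\ln^2n .$$
So the exit occurs within $bR^2$ steps with conditional probability at least $1/2$. Iterating,
$$\mathbb P\Big(\max_{i\le n}|Y_i|\le R\Big)\le2e^{-cn/R^2}. \tag{15}$$

*Small errors rarely meet a fold.* For any $Z_0\in\mathbb R$ and either sign, put
$$Z_n=Z_0+\lambda n\pm gS_n,\qquad \hat Z_i=Z_0+\lambda T_i\pm gY_i .$$
Choose first $\theta>0$ small, then $|\lambda|$ small, and then $b_1\ge1$ large. Taylor's formula, (6) and (14) give
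$$\mathbb E\big[\min\big(e^{\theta(\hat Z_{i+1}-\hat Z_i)},\,b_1\big)\mid\mathcal F_i\big]\ge1+c. \tag{16}$$
We claim that for $t>h_0$, uniformly in $Z_0$,
$$\mathbb P\Big(\exists n:\ \max_{k\le n}Z_k\le-t\ \text{ and }\ \ln d(m_n)\le Z_n\Big)\le be^{-\theta t}. \tag{17}$$

Let $\zeta$ now be the first index with $\hat Z_\zeta>h_0-t$. If the event occurs with $T_i\le n<T_{i+1}$, then $i<\zeta$, and (5) gives $U_i\ge-\hat Z_i$. By (6), its probability is at most $b\,\mathbb E\sum_{i<\zeta}e^{\theta\hat Z_i}$.

Put $\Psi_i=\min(e^{\theta\hat Z_i},\,b_1e^{\theta(h_0-t)})$. For $i<\zeta$, (16) gives $\mathbb E[\Psi_{i+1}-\Psi_i\mid\mathcal F_i]\ge ce^{\theta\hat Z_i}$. Summing over $i<\zeta$ and using $\Psi_i\le be^{-\theta t}$ proves (17).

### Volume of the locked set

*Proof of Theorem 3(i).* The set $\mathcal L$ is closed by definition. The atoms of $\mathcal F_i$ cover almost all of $Q$ and have diameters at most $bB^{-i}$. If $\mathcal L$ had interior, it would contain the product of an atom with some $\delta$ having $\delta^+\ne0$. By (10), $\hat Z_i$ with the plus sign would be bounded above on that atom. This contradicts (16).

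At $q_c$, a locked point with both $\delta^\pm\ne0$ has bounded $S_n$. By (15) this has probability zero, so $V(q_c)=0$.

For $q>q_c$ put $\ell=|\lambda|^{-1/2}$. It is comparable to $(q-q_c)^{-1/2}$.

*Upper bound.* The states with $\min|\delta^\pm|<e^{-\ell}$ have volume at most $be^{-\ell}$. For any other locked state, (10) and the boundedness of $\Omega$ give
$$g|S_n|\le\ell+n/\ell^2+b\qquad\text{for all }n .$$
Let $i_0=\lceil\ell^3\rceil$. By (6), $T_{i_0}\le bi_0$ except with probability $e^{-ci_0}$. When this holds, the displayed inequality forces $|Y_i|\le b\ell$ for all $i\le i_0$. By (15) that has probability at most $2e^{-c\ell}$. Hence $V\le be^{-c\ell}$.

*Lower bound.* Let $\Delta_0$ be a reference square. For a large constant $k_0$ put
$$R_i=k_0\ell+\frac{i}{2\ell^2},\qquad \mathcal A_i=\{|Y_j|<R_j\text{ and }U_j\le R_j/4\text{ for all }j<i\}.$$
On $\bigcap_i\mathcal A_i$, (5) gives $|S_n|+|\ln d(m_n)|\le2k_0\ell+|\lambda|n$ for all $n$. If $\|\delta_0\|\le e^{-2k_0\ell}$, then $(m,\delta_0)\in\Omega$, and (10) gives $\|\delta_n\|\le d(m_n)$ by induction. These states are locked, so
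$$V\ge ce^{-4k_0\ell}\,\mathbb P\Big(\bigcap_i\mathcal A_i\Big). \tag{18}$$

To estimate this probability, let $\varphi(t)=\max(1-t^2,0)^2$. For all $t$ and all $|\eta|\le1/4$,
$$\varphi(t+\eta)\ge(1-22\eta^2)\varphi(t)+\varphi'(t)\eta .$$
For $|t|\ge5/6$ this holds because $\varphi$ is convex on each half-line $\pm t\ge7/12$. For $|t|<5/6$ it follows from $\varphi''\ge-4$ and $\varphi(t)>1/11$.

Put $\Phi_i=\mathbb E[\varphi(Y_i/R_i);\mathcal A_i]$. On $\{U_i\le R_i/4\}$, apply the inequality with $t=Y_i/R_i$ and $\eta=(Y_{i+1}-Y_i)/R_i$. The increment $\eta$ has conditional mean zero, and by (6) the truncation costs at most $be^{-cR_i}$. Replacing $R_i$ by $R_{i+1}$ only increases $\varphi$. Thus
$$\Phi_{i+1}\ge(1-bR_i^{-2})\Phi_i-be^{-cR_i},$$
with constants independent of $k_0$. Since $\Phi_0\ge1/2$ and $\sum_iR_i^{-2}\le3\ell/k_0$,
$$\mathbb P\Big(\bigcap_i\mathcal A_i\Big)\ge\inf_i\Phi_i\ge\tfrac12e^{-b\ell/k_0}-b\ell^2e^{-ck_0\ell}.$$
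For $k_0$ fixed large enough and all large $\ell$, this exceeds $e^{-\ell}$. Together with (18) it proves the lower bound. ∎

### Entering the locked set

It remains to exclude orbits that stay near $Q$ but become unpaired infinitely often. We use the Rogers–Shephard inequality [17] in the following form. If $K\subset\mathbb R^4$ is a convex body with projection $K'$ on $j$ coordinates, then the uniform law on $K$ projects to a density bounded by $\binom4j/|K'|$.

*Proof of Theorem 3(ii).* Let $\mathcal B$ be the set of states whose orbits satisfy $\|\delta_n\|\le r$ for all $n$ and are unpaired infinitely often. It is forward invariant. It suffices to show that $\mathcal B$ is null for some small $r$ independent of $q$.

Suppose that $\mathcal B$ fills at least half of a convex body $K\subset\Omega$, and put $r_\pm=\max_K|\delta^\pm|$. By the inequality with $j=1$, each of the two sets $\{|\delta^\pm|<r_\pm/100\}$ fills at most a fraction $4\cdot0.02/0.99<0.09$ of $K$. So at least a quarter of $K$ consists of points of $\mathcal B$ lying in neither set. In particular $r_\pm\le100r$.

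Follow such a point to its first unpaired time $n$. At that time $d(m_n)<\|\delta_n\|$. By (10), its coordinate $m$ belongs to the event (17) for one of the two signs, with $Z_0=\ln r_\pm$ and $e^{-t}=100r$. These $m$ occupy an area at most $br^\theta$. By the inequality with $j=2$, the projection of $K$ on $Q$ has area at most $br^\theta$.

By regularity, fix $k$ with $\mathcal N_k<J^k$ at $q_c$. For small $r$ and all $q$ near $q_c$, (T) shows that every such $K$ meets at most $\mathcal N_k$ of the $k$-cells of $F$.

Assume that $|\mathcal B|>0$, and choose a cube $K_0\subset\Omega$ in which $\mathcal B$ has density above $0.9$. By Doob's maximal inequality, for at least $80\%$ of the points of $K_0$ the density of $\mathcal B$ in $K_0\cap(\text{their }n\text{-cell})$ is at least $1/2$ for every $n$. By forward invariance, $\mathcal B$ also fills at least half of each convex image $F^n(K_0\cap\text{cell})$.

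These points therefore have at most $\mathcal N_k^{\,i}$ sign sequences of length $ki$. Their total volume is at most $|\Omega|(\mathcal N_k/J^k)^i$, which tends to zero. This contradiction shows that $\mathcal B$ is null. ∎

## V. Conclusions

The parity of the number of swaps is the sign of the Jacobian determinant of a continuous map, and Stokes' formula forces it to average to zero. This gives the exact Lyapunov spectrum of two-layer networks of tent maps. Combined with cell counting, it proves that the threshold proposed in [9] is sharp for the nonlinear dynamics.

The same structure produces the essential singularity. The two transversal components grow like $e^{\lambda n\pm gS_n}$, so a large excursion of $S_n$ in either direction breaks the pairing. Starting at distance $e^{-R}$ from the synchronized plane costs a volume $e^{-2R}$. Keeping the walk inside the slowly widening strip then costs about $e^{-c/(R|\lambda|)}$. The best compromise has $R$ of order $|\lambda|^{-1/2}$.

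This suggests very long transients just above $q_c$, and it is consistent with the delayed onset reported in [9] for $a=1.35$. We have not proved a law for the transient time. We have also not shown that almost every orbit synchronizes above $q_c$ for $a=3/2$, or that the mean error jumps at $q_c$. The sharp constant in Theorem 3(i) and the removal of the countable exceptions in (R2) remain open.

## References

[1] H. Fujisaka and T. Yamada, Prog. Theor. Phys. **69**, 32 (1983).

[2] L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **80**, 2109 (1998).

[3] A. S. Pikovsky and P. Grassberger, J. Phys. A **24**, 4587 (1991).

[4] G. Keller, M. Künzle and T. Nowicki, Physica D **59**, 39 (1992).

[5] T. Li, W.-W. Lin, Y. Wang and S.-T. Yau, Anal. Theory Appl. **37**, 481 (2021); arXiv:1711.01457.

[6] J. Zhang and Y. Wang, arXiv:2507.14646.

[7] S. Jalan, R. E. Amritkar and C.-K. Hu, arXiv:nlin/0307037.

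[8] L. Tang, X. Wu, J. Lü, J. Lu and R. M. D'Souza, arXiv:1611.09110.

[9] A. Lipowski and M. Droz, *Synchronization and partial synchronization of linear maps*, arXiv:cond-mat/0312067.

[10] J. C. Alexander, J. A. Yorke, Z. You and I. Kan, Int. J. Bifurcation Chaos **2**, 795 (1992).

[11] E. Ott, J. C. Sommerer, J. C. Alexander, I. Kan and J. A. Yorke, Phys. Rev. Lett. **71**, 4134 (1993).

[12] Y.-C. Lai, C. Grebogi, J. A. Yorke and S. C. Venkataramani, Phys. Rev. Lett. **77**, 55 (1996).

[13] J. Buzzi, Monatsh. Math. **124**, 97 (1997); M. Tsujii, Invent. Math. **143**, 349 (2001).

[14] L.-S. Young, Ann. of Math. **147**, 585 (1998).

[15] M. I. Gordin, Soviet Math. Dokl. **10**, 1174 (1969).

[16] A. A. Mogul'skii, Theory Probab. Appl. **19**, 726 (1974); N. Gantert, Y. Hu and Z. Shi, Ann. Inst. H. Poincaré Probab. Statist. **47**, 111 (2011).

[17] C. A. Rogers and G. C. Shephard, J. London Math. Soc. **33**, 270 (1958).
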